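\documentclass[12pt]{article}
\usepackage{theorem,amsfonts,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{definition}[lemma]{Definition}}
{\theorembodyfont{\upshape}\newtheorem{remark}[lemma]{Remark}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\id}{{\rm d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{A GEOMETRIC CRITERION FOR ULTRACONTRACTIVITY OF THE NEUMANN HEAT SEMIGROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Gromov hyperbolic regions of finite volume in $\rn$ have an ultracontractive Neumann heat semigroup. This covers every finitely connected planar region of finite area, however irregular its boundary. The criterion is purely geometric, and it comes with upper and lower bounds on the supremum of the heat kernel which are valid for arbitrary rates of growth. As an application we show that a bounded planar region with continuous boundary is ultracontractive as soon as it has a log--Sobolev inequality for every $\ep>0$, with no restriction on the constant $\eta(\ep)$. We end with a bounded region in $\mathbb{R}^3$ whose heat kernel is unbounded at all times, but which becomes ultracontractive after an arbitrarily small twist.
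\end{abstract}

\section{Introduction}

The Neumann heat semigroup of a region is {\em ultracontractive} if its kernel is bounded at every positive time. For a region of finite volume this makes the spectrum discrete and the eigenfunctions bounded, and Burenkov and Davies \cite{BD} use such bounds to prove that the eigenvalues are stable when the region is perturbed. Mason \cite{M} asked how singular an ultracontractive region can be, and used log--Sobolev and Hardy inequalities to show that certain exponential cusps are allowed.

The method of log--Sobolev inequalities \cite{DS,HKST}, and the related method of Nash inequalities \cite{C,BCS}, characterise heat kernel bounds of moderate and regular growth. For ultracontractivity itself they give a necessary condition and a stronger sufficient one, which requires an integral to converge. The isocapacitary condition of Cianchi and Maz'ya \cite{CM} for bounded eigenfunctions is also an integral test. Sharp results are available in one dimension \cite{KKR}, and exact geometric criteria are known for two weaker properties. Evans and Harris \cite{EH} characterise compactness of the resolvent for generalised ridged domains, and Burdzy, Chen and Marshall \cite{BCM} characterise boundedness of the mean hitting times of reflecting Brownian motion in simply connected planar regions. We know of no earlier geometric criterion for ultracontractivity, even in the latter class.

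In this paper we answer Mason's question for all regions of finite volume, in any dimension, which are Gromov hyperbolic in the quasihyperbolic metric. In section \ref{sect:main} we attach to each point $x$ the volume $A(x)$ of its shadow and two integrals $T(x)$ and $R(x)$ built from such volumes. Theorem \ref{thm:main} states that ultracontractivity is equivalent to
\[
T(x)+R(x)\log (1/A(x))\to 0\quad\text{as }{\rm dist}(x,\partial\Omega)\to0,
\]
and Theorem \ref{thm:bounds} gives the corresponding heat kernel bounds. The closest precedent is the theorem of Hermon and Peres \cite{HP} that the uniform mixing time of a finite weighted tree is comparable to the larger of its $L^1$ mixing time and its log--Sobolev time. Our two terms play the same roles. Their theorem cannot be transferred by comparing quadratic forms, because Hermon \cite{H} has shown that on general graphs uniform mixing times are not preserved by such comparisons.

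We therefore work in the region itself. The tools are a Poincar\'e inequality for shadows, proved in section \ref{sect:poincare}, and estimates for solutions up to the boundary, proved in section \ref{sect:harnack}. In section \ref{sect:kernel} we combine them in an iteration along a geodesic which bounds the spectral projections. Section \ref{sect:cont} treats planar regions with continuous boundary, where the necessary log--Sobolev condition turns out to be sufficient.

Some hypothesis such as hyperbolicity is unavoidable, at least for $N\geq3$. In section \ref{sect:spiral} we show that ultracontractivity is not preserved by smooth volume preserving maps arbitrarily close to the identity. Thus on general regions it cannot be characterised by any property which is shared by equivalent quadratic forms.

\section{Ultracontractivity and Shadows}\label{sect:main}

Let $\Omega\subset\rn$, $N\geq2$, be a connected open set of finite volume, and let $a$ be a measurable real symmetric matrix function with $\Lambda^{-1}\leq a\leq\Lambda$. Let $H$ be the operator in $L^2(\Omega)$ associated with
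\[
Q(f,g)=\int_\Omega a\nabla f\cdot\nabla g,\qquad Q(f)=Q(f,f),
\]
on $W^{1,2}(\Omega)$. The Neumann Laplacian is the case $a=1$. We put
\[
M(t)=\|e^{-Ht}\|_{L^1\to L^\infty},\qquad t_*=\inf\{t>0:M(t)<\infty\}\in[0,\infty].
\]
Thus $M(t)$ is the supremum of the heat kernel, and ultracontractivity means that $t_*=0$.

Let $d(x)$ be the distance from $x$ to $\partial\Omega$. The quasihyperbolic distance $k(x,y)$ is the infimum of $\int\id s/d$ over curves joining $x$ to $y$ in $\Omega$, where $\id s$ is Euclidean arc length. The infimum is attained, and a minimising curve $[x,y]$ is called a geodesic. Write
\[
(x|y)_w=\tfrac12\big(k(w,x)+k(w,y)-k(x,y)\big).
\]
The region is {\em Gromov hyperbolic} if there is $\delta\geq1$ such that
\begin{align}\label{eqn:hyp}
(x|y)_w\geq\min\{(x|z)_w,(z|y)_w\}-\delta
\end{align}
for all $x,y,z,w\in\Omega$. Inner uniform regions and their quasiconformal images have this property \cite{BHK}. So do all finitely connected planar regions of finite area, being conformal images of circle domains. For simply connected ones $\delta$ is an absolute constant.

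Until section \ref{sect:spiral} we assume (\ref{eqn:hyp}). Positive constants $c,C$ depend only on $N,\delta,\Lambda$ and on any subscripts shown. We fix $o\in\Omega$ and abbreviate $k(x)=k(o,x)$ and $(x|y)=(x|y)_o$. Since the volume is finite, $k(x)\to\infty$ if and only if $d(x)\to0$.

\begin{definition}
The {\em shadow} of $x$ with aperture $r>0$ is
\[
S_r(x)=\{y:(o|y)_x<r\}=\{y:(x|y)>k(x)-r\}.
\]
Put $S=S_{3\delta}$, $S^*=S_{12\delta}$, $A(x)=|S(x)|$ and $A^*(x)=|S^*(x)|$. Define
\begin{align*}
T(x)&=\sup_\gamma\int_\gamma A\,d^{1-N}\,\id s,\\
R(x)&=\frac1{A(x)}\int_{S(x)}|S(x)\cap S(y)|^2\,d(y)^{2-2N}\,\id y,
\end{align*}
where $\gamma$ runs over the geodesics $[x,y]$ with $k(y)=k(x)+k(x,y)$. For $0<v\leq|\Omega|$ let
\[
\Theta(v)=\sup\big\{T(x)+R(x)\log(2v/A(x)):A^*(x)\leq v\big\}.
\]
\end{definition}

The shadow consists of the points which lie behind $x$ as seen from $o$. One may think of $T$ as the longest mean time needed to leave it, and of $R$ as its relaxation time. Our main results are the following two theorems.

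\begin{theorem}\label{thm:main}
For a Gromov hyperbolic region of finite volume the following are equivalent.
\begin{enumerate}
\item $e^{-Ht}$ is ultracontractive.
\item $T(x)+R(x)\log(1/A(x))\to0$ as $d(x)\to0$.
\item $T(x)\to0$ as $d(x)\to0$, and for every $\ep>0$ there is $\eta(\ep)<\infty$ such that
\begin{align}\label{eqn:ls}
\int_\Omega f^2\log f\leq\ep Q(f)+\eta(\ep)\|f\|_2^2+\|f\|_2^2\log\|f\|_2
\end{align}
for all bounded $0\leq f\in W^{1,2}(\Omega)$.
\end{enumerate}
In particular ultracontractivity does not depend on $a$. Whether or not these conditions hold, $c\Theta_0\leq t_*\leq C\Theta_0$, where $\Theta_0\in[0,\infty]$ is the upper limit of the expression in condition 2.
\end{theorem}

\begin{theorem}\label{thm:bounds}
Let $\Omega$ be Gromov hyperbolic of finite volume, let $0<v\leq|\Omega|$ and let $t>0$.
\begin{enumerate}
\item If $t<c\,\Theta(v)$ then $M(t)>1/(4v)$.
\item If $t\geq C\,\Theta(v)$ then $T(o)<\infty$ and
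\[
M(t)\leq C\left(t^{-N/2}+d(o)^{-N}+\frac{T(o)}{tv}\right).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Apart from the Euclidean terms, the two bounds differ by a dilation of time and a factor $T(o)/t$. No regularity of $\Theta$ is assumed. For example, the estimate $M(t)\leq\exp(O(t^{-1/(\alpha-1)}))$ as $t\to0$, studied in \cite{M} for $\alpha>1$, holds if and only if $\Theta(v)=O(|\log v|^{1-\alpha})$ as $v\to0$.
\end{remark}

\subsection{Geometry of Shadows}

We write $y_t$, $0\leq t\leq k(y)$, for a geodesic $[o,y]$ parametrised so that $k(y_t)=t$. Euclidean balls are denoted by $B(x,r)$ and quasihyperbolic balls by $\cB(x,r)$. We put
\[
\rho(x)=d(x)^{2-N},\qquad B_x=B(x,d(x)/10)\subset\cB(x,1/9),
\]
and $\bar f(x)$ is the mean of $f$ over $B_x$. The function $\log d$ is $1$--Lipschitz for $k$, and $\cB(x,r)\subset B(x,e^rd(x))$. So on $\cB(x,r)$ the function $\rho$ varies by a factor at most $C_r$, and this ball contains at most $C_r$ points of any $\frac12$--separated set. Separation always refers to $k$.

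\begin{lemma}\label{lem:shadow}
\begin{enumerate}
\item $\cB(x,r)\subset S_r(x)$, and $S_r(y)\subset S_{r+s}(x)$ if $(o|y)_x\leq s$. In particular $S_r(y_t)$ decreases as $t$ increases.
\item If $y\in S_r(x)$ and $z\in[x,y]$ then $z\in S_r(x)$ and $y\in S_r(z)$.
\item $S_r(y_{t+r})\subset S(y_t)$. If $z\in S_r(y_t)$ then $k(z)\geq(y|z)>t-r$.
\item If $y\in S_r(x)$ then $[o,y]$ meets $\cB(x,r+2\delta)$. Hence $S_r(x)$ is covered by at most $C_r$ sets $S_{1/2}(x_i)$ with $x_i\in\cB(x,r+2\delta)$.
\end{enumerate}
\end{lemma}

\Proof We have $(o|y)_x\leq k(x,y)$ and $(o|z)_x\leq(o|y)_x+(o|z)_y$, with equality in the latter if $y\in[x,z]$. This gives 1 and 2. If $(z|y_{t+r})>t$ then $(z|y_t)\geq t-\delta$ by (\ref{eqn:hyp}). Also $(y|z)\geq(y_t|z)$, and 3 follows. For 4 let $t=(x|y)$. Then $(x|y_t)\geq t-\delta$, so $k(x,y_t)\leq k(x)-t+2\delta<r+2\delta$. Take for $\{x_i\}$ a maximal $\frac12$--separated subset of $\cB(x,r+2\delta)$. \done

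Part 3 shows that $A^*(x)\to0$ as $d(x)\to0$.

We use the following theorem of Bonk, Heinonen and Koskela \cite{BHK} and Balogh and Buckley \cite{BB}.
\begin{quote}
(GH) {\em If $\gamma$ is a geodesic and $\gamma'$ is any curve in $\Omega$ with the same ends, then the Euclidean length of $\gamma$ is at most $C$ times that of $\gamma'$, and $\gamma'$ meets $B(z,Cd(z))$ for every $z\in\gamma$.}
\end{quote}
It provides cutoff functions of the kind used in \cite{KRZ}.

\begin{lemma}\label{lem:cutoff}
There is a locally Lipschitz $\chi:\Omega\to[0,1]$ which equals $1$ on $S_r(x)$, vanishes outside $S_{r+\delta}(x)$, and satisfies $|\nabla\chi|\leq C_rd(x)^{-1}1_{B(x,C_rd(x))}$. In particular $Q(\chi)\leq C_r/\rho(x)$.
\end{lemma}

\Proof Let $y\in S_r(x)$ and $y'\notin S_{r+\delta}(x)$. Then $k(y,y')\geq1$, and $(y|y')_x<r+\delta$ by (\ref{eqn:hyp}). By part 4 of Lemma \ref{lem:shadow}, with $y'$ as base point, $[y,y']$ meets $\cB(x,r+3\delta)$. Its Euclidean length is therefore at least $c_rd(x)$. By (GH) every curve from $y$ to $y'$ has length at least $c_rd(x)$ inside a fixed closed ball of centre $x$ and radius $C_rd(x)$. Let $g$ be $(c_rd(x))^{-1}$ times the indicator of this ball, and put $\chi(z)=(1-\inf\int g\,\id s)_+$, the infimum being over curves in $\Omega$ from $S_r(x)$ to $z$. \done

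Let $\cD$ be the space of real $f\in W^{1,2}_{\rm loc}(\Omega)$ with $\nabla f\in L^2(\Omega)$, and let $\cD(U)$ consist of those which vanish almost everywhere outside $U$. We write $\|\cdot\|_U$ for the norm of $L^2(U)$. For a geodesic $\gamma=[x,y]$ let $\hat\gamma=\bigcup_{z\in\gamma}B_z$. Differentiating $\bar f$ along $\gamma$ gives
\begin{align}\label{eqn:chain}
|\bar f(x)-\bar f(y)|\leq C\int_{\hat\gamma}|\nabla f|\,d^{1-N}
\leq C\Big(\rho(x)+\int_\gamma d^{1-N}\id s\Big)^{1/2}\|\nabla f\|_{\hat\gamma}.
\end{align}
The next lemma is a converse to this. For $g\geq0$ put
\[
I_rg(y)=\int_{\{z:\,y\in S_r(z)\}}g(z)\,d(z)^{1-N}\id z.
\]

\begin{lemma}\label{lem:majorant}
If $0\leq g\in L^2(\Omega)$ vanishes outside a measurable set $Z$, there is $W\in\cD$ with $W\geq I_rg$ and $\|\nabla W\|_2\leq C_r\|g\|_2$ which vanishes outside $\bigcup_{z\in Z}S_{r+2\delta}(z)$.
\end{lemma}

\Proof Let $X$ be a maximal $1$--separated subset of $Z$, and partition $Z$ into sets $Z_x\subset\cB(x,1)$, $x\in X$. Put $c_x=\int_{Z_x}gd^{1-N}$ and $W=\sum c_x\chi_x$, where $\chi_x$ is the cutoff function for $S_{r+1}(x)$. The sum is locally finite, and only the gradient bound needs proof. Bojarski's lemma \cite{Bo} states that dilating all the balls in a positive combination of indicators of balls by a fixed factor increases its $L^2$ norm by at most a fixed factor. The balls $B_x$ are disjoint, so
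\[
\|\nabla W\|_2^2\leq C_r\sum c_x^2\,d(x)^{N-2}\leq C_r\|g\|_2^2.
\]
\done

\section{Poincar\'e Inequality for Shadows}\label{sect:poincare}

We now show that $R$ is the right measure of the relaxation time. It is an analogue of the testing condition for Hardy inequalities on trees \cite{ARS}. The volumes of shadows need not be doubling, so we use a maximal function with an enlarged denominator, as in \cite{NTV}.

\begin{lemma}\label{lem:Rlower}
If $\|f\|_{S(x)}^2\leq\kappa Q(f)$ for all $f\in\cD(S^*(x))$, then $R(x)\leq C\kappa$.
\end{lemma}

\Proof Let $g(z)=|S(x)\cap S(z)|d(z)^{1-N}$ on $S(x)\cap\{k\leq n\}$ and $g=0$ elsewhere. Lemma \ref{lem:majorant} with $r=3\delta$ gives $W\in\cD(S^*(x))$ such that
\[
\|g\|_2^2=\int_{S(x)}I_{3\delta}g\leq\int_{S(x)}W\leq C(\kappa A(x))^{1/2}\|g\|_2.
\]
As $n\to\infty$ we have $\|g\|_2^2\to R(x)A(x)$. \done

\begin{theorem}\label{thm:poincare}
Suppose that $R\leq\kappa$ on $S_{18\delta}(x)$. Then $\rho(x)A(x)\leq C\kappa$, and for all $f\in\cD$
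\[
\|f-\bar f(x)\|_{S(x)}^2\leq C\kappa\|\nabla f\|_{S_{4\delta}(x)}^2.
\]
\end{theorem}

\Proof Given $z\in\Omega$ let $z'=z_t$ with $t=(k(z)-2\delta)_+$. Then $S(z)\subset S_{2\delta}(z')$ by (\ref{eqn:hyp}), so every $y\in B_{z'}$ lies in $S(z)$ and has $S(y)\supset S(z)$. Hence
\begin{align}\label{eqn:top}
d(z)^2\leq C\rho(z)A(z)\leq CR(z),
\end{align}
which contains the first assertion.

Put $Z=S_{4\delta}(x)$. From $|f(y)-\bar f(y)|\leq C\int_{B_y}|\nabla f(z)||y-z|^{1-N}\id z$ and the Schwarz inequality we get
\[
\|f-\bar f\|_{S(x)}^2\leq C\|d\,\nabla f\|_Z^2\leq C\kappa\|\nabla f\|_Z^2.
\]
By (\ref{eqn:chain}) and Lemma \ref{lem:shadow} we have $|\bar f-\bar f(x)|\leq CI_{4\delta}(1_Z|\nabla f|)$ on $S(x)$. We estimate this by duality, replacing $Z$ by a maximal $1$--separated subset and splitting that into at most $C$ sets which are $30\delta$--separated. It remains to prove, for each such set $X\subset Z$ and all $g\geq0$, that
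\begin{align}\label{eqn:carleson}
\sum_{z\in X}\rho(z)\Big(\int_{S_{5\delta}(z)}g\Big)^2\leq C\kappa\|g\|_2^2.
\end{align}

Let $\id\nu=|S_1(y)|^2d(y)^{2-2N}\id y$. If $y\in S_1(w)$ then $S_1(y)\subset S(w)\cap S(y)$, so $\nu(S_1(w))\leq R(w)A(w)$. The coverings in Lemma \ref{lem:shadow} now give, for $z\in Z$,
\begin{align}
\rho(z)A^*(z)&\leq C\kappa,\label{eqn:c1}\\
\nu(S_{7\delta}(z))&\leq C\kappa A^*(z),\label{eqn:c2}\\
\rho(z)A^*(z)^2&\leq C\nu(\cB(z,15\delta)).\label{eqn:c3}
\end{align}
For (\ref{eqn:c1}) cover $S^*(z)$ and apply (\ref{eqn:top}) at the points $x_i$, which lie in $S_{18\delta}(x)$. For (\ref{eqn:c2}) cover $S_{7\delta}(z)$ and note that $S(x_i)\subset S^*(z)$. For (\ref{eqn:c3}) take the largest member $S_{1/2}(x_i)$ of the cover of $S^*(z)$, which is contained in $S_1(y)$ for every $y\in B_{x_i}$.

Give $z\in X$ the mass $\mu(z)=\rho(z)A^*(z)^2$ and put $g^*(z)=A^*(z)^{-1}\int_{S_{5\delta}(z)}g$. Clearly $g^*\leq\|g\|_\infty$. Given $s>0$, list the points with $g^*>s$ in order of increasing $k$, and select a point if its shadow $S_{5\delta}$ misses those of the points already selected. Each rejected $z$ is assigned to a selected $z'$ with $k(z')\leq k(z)$ and $S_{5\delta}(z)\cap S_{5\delta}(z')\neq\emptyset$.

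For such a pair $(z|z')>k(z')-6\delta$, and since $k(z,z')\geq30\delta$ this forces $k(z)>k(z')+18\delta$. Any $y\in\cB(z,15\delta)$ therefore has $(y|z)>k(z')$ and hence $(y|z')>k(z')-7\delta$. So the disjoint balls $\cB(z,15\delta)$ assigned to $z'$ lie in $S_{7\delta}(z')$. By (\ref{eqn:c1})--(\ref{eqn:c3}),
\[
\mu\{g^*>s\}\leq C\kappa\sum_{z'\ {\rm selected}}A^*(z')\leq C\kappa\|g\|_1/s.
\]
The Marcinkiewicz interpolation theorem gives (\ref{eqn:carleson}). \done

\section{Estimates up to the Boundary}\label{sect:harnack}

We call $u\in\cD$ a {\em subsolution} in an open set $U\subset\Omega$ if $Q(u,f)\leq0$ for all $0\leq f\in\cD(U)$, and define supersolutions and solutions accordingly. The test functions need not vanish near $\partial\Omega$, so the Neumann condition is included. We use freely the interior theory of De Giorgi and Moser: local boundedness of subsolutions, the weak Harnack inequality, and the continuity and Harnack inequality for solutions \cite[Chapter 8]{GT}.

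We need versions of these on shadows. As in Eriksson-Bique's proof of the resistance conjecture \cite{EB}, the idea is to glue functions together using only upper bounds on capacities. Here Lemma \ref{lem:majorant} does the gluing.

\begin{lemma}\label{lem:sup}
If $u$ is a subsolution in $U=S_{r+8\delta}(x)$ then
\[
u\leq\bar u(x)+C_r\rho(x)^{1/2}\|\nabla u\|_U\quad\text{almost everywhere on }S_r(x).
\]
\end{lemma}

\Proof We may assume that $\bar u(x)=0$ and $\rho(x)\|\nabla u\|_U^2\leq1$. Let $\varrho(y,z)$ be the infimum of $\sum_{i=1}^m e^{-(z_{i-1}|z_i)/5\delta}$ over chains $y=z_0,\dots,z_m=z$ with $m\geq1$. This function is continuous and satisfies the triangle inequality, and it is a standard consequence of (\ref{eqn:hyp}) that $\varrho(y,z)\geq\frac12e^{-(y|z)/5\delta}$; see \cite[Section 5]{V}. Put $\phi(y)=e^{(k(x)-r)/5\delta}\varrho(x,y)$ and $V_\alpha=\{\phi<\alpha\}$. Then
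\begin{align}\label{eqn:phi}
S_r(x)\subset V_1,\quad V_2\subset S_{r+7\delta}(x),\quad|\phi(y)-\phi(z)|\leq e^{(k(x)-(y|z))/5\delta}.
\end{align}
For $n\geq1$ let $\Omega_n=\{k\leq k(x)+n\}$ and $\sigma=\sigma_n=e^{1-n/5\delta}$. By (\ref{eqn:phi}),
\begin{align}\label{eqn:thin}
|\phi(y)-\phi(z)|<\sigma\quad\text{if }y\in S(z)\text{ and }k(z)\geq k(x)+n-2.
\end{align}
Interior boundedness and the Sobolev--Poincar\'e inequality show that any subsolution $w$ in $U$ satisfies
\begin{align}\label{eqn:int}
w(y)\leq\bar w(y)+C\int_{B_y}|\nabla w|\,d^{1-N}\quad\text{for almost every }y\in V_2.
\end{align}

Suppose that $w=(u-s)_+$ vanishes on $V_\beta\cap\Omega_n$, where $\beta\leq2$. For $y\in V_{\beta-\sigma}\setminus\Omega_n$ let $\gamma_y$ be the part of $[o,y]$ beyond $y_{k(x)+n-1}$. Every $z\in\hat\gamma_y$ has $y\in S_1(z)$, and so $|\phi(y)-\phi(z)|<\sigma$. In particular $w$ vanishes on the first ball of $\hat\gamma_y$. By (\ref{eqn:chain}) and (\ref{eqn:int}),
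\begin{align}\label{eqn:tube}
w(y)\leq C\int_{\hat\gamma_y}|\nabla w|\,d^{1-N}.
\end{align}

Let $\alpha+5\sigma\leq\beta$ and $Z=V_{\alpha+5\sigma}\setminus(V_{\alpha+\sigma}\cup\Omega_n)$. Apply Lemma \ref{lem:majorant} with $r=1$ to $C1_Z|\nabla w|$. The resulting $W$ vanishes on $V_\alpha$ by (\ref{eqn:thin}), and $W\geq w$ on $V_{\alpha+4\sigma}\setminus V_{\alpha+2\sigma}$ by (\ref{eqn:tube}). Hence $f=(w-W)_+1_{V_{\alpha+3\sigma}}$ belongs to $\cD(U)$, and $Q(w,f)\leq0$ gives
\[
\|\nabla w\|_{V_\alpha}\leq\|\nabla w\|_{\{f>0\}}\leq C\|\nabla W\|_2\leq C\|\nabla w\|_{V_{\alpha+5\sigma}\setminus V_\alpha}.
\]
So for some $\vartheta<1$ depending only on $N,\delta,\Lambda$,
\begin{align}\label{eqn:hole}
\|\nabla w\|_{V_\alpha}\leq\vartheta\|\nabla w\|_{V_{\alpha+5\sigma}}.
\end{align}

Put $\beta_{n_0}=2$ and $\beta_{n+1}=\beta_n-2\sigma_n^{1/2}$, where $n_0=n_0(\delta)$ is so large that all $\beta_n$ exceed $1$. Let $s_n$ be the essential supremum of $u$ on $V_{\beta_n}\cap\Omega_n$. Points $y$ of this set satisfy $k(x,y)\leq n+2r+14\delta$, and the balls along $[x,y]$ lie in $U$. So $s_{n_0}\leq C_r$ by (\ref{eqn:chain}) and (\ref{eqn:int}).

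For $w=(u-s_n)_+$ we can apply (\ref{eqn:hole}) at least $l_n=\lfloor\sigma_n^{-1/2}/5\rfloor$ times between the levels $\beta_n-\sigma_n^{1/2}$ and $\beta_n$. If $y\in V_{\beta_{n+1}}\cap(\Omega_{n+1}\setminus\Omega_n)$, then $\gamma_y$ has quasihyperbolic length at most $2$ and $\hat\gamma_y$ lies below the first of these levels. Thus (\ref{eqn:tube}) gives
\[
s_{n+1}\leq s_n+C_re^{Nn}\vartheta^{l_n}.
\]
Since $l_n$ grows exponentially, $\sup s_n\leq C_r$. \done

\begin{lemma}\label{lem:weak}
If $u$ is a non--negative supersolution in $S^*(x)$ then $u\geq c\,\bar u(x)$ almost everywhere on $S(x)$.
\end{lemma}

\Proof Replace $u$ by $u_++\ep$. Testing with $\chi^2/u$, where $\chi$ is the cutoff function for $S_{11\delta}(x)$, gives $\rho(x)\|\nabla\log u\|^2_{S_{11\delta}(x)}\leq C$. Testing with $f/u$ for bounded $f\geq0$ shows that $-\log u$ is a subsolution. By Lemma \ref{lem:sup}, $\log u\geq\overline{\log u}(x)-C$ on $S(x)$. The interior weak Harnack inequality gives $u\geq c\bar u(x)$ on $B_x$, and we let $\ep\to0$. \done

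\begin{lemma}\label{lem:harnack}
If $h$ is a non--negative solution in $S_{18\delta}(x)$ then $h\leq Ch(x)$ on $S(x)$.
\end{lemma}

\Proof Use the sets $V_\alpha$ of (\ref{eqn:phi}) with $r=3\delta$, and let $s(\alpha)=\sup_{V_\alpha}h$. By Lemma \ref{lem:sup} with $r=10\delta$ we have $s(2)<\infty$. Let $1\leq\alpha<\alpha+\sigma\leq2$ and define $n$ by $\sigma=e^{(12\delta-n)/5\delta}$. The interior Harnack inequality along geodesics from $x$ gives $h\leq C\sigma^{-C}h(x)$ on $V_2\cap\{k\leq k(x)+n\}$.

For any other $y\in V_\alpha$ put $z=y_{k(x)+n}$. Then $S^*(z)\subset V_{\alpha+\sigma}$ by (\ref{eqn:phi}) and Lemma \ref{lem:shadow}, so Lemma \ref{lem:weak} applies at $z$ to $s(\alpha+\sigma)-h$. Together the two cases give
\[
s(\alpha)\leq(1-c)s(\alpha+\sigma)+C\sigma^{-C}h(x).
\]
Iterate this from $\alpha=1$, taking $\sigma=1/(2j^2)$ at the $j$th step. \done

\section{Heat Kernel Bounds}\label{sect:kernel}

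\subsection{The Upper Bound}

We first reduce the problem to an elliptic one. Consider sequences $F=(F_n)_{n\geq0}$ of real functions in the domain of $H$, regarded as functions with values in $\ell^2$, such that
\begin{align}\label{eqn:F}
\|F\|_2\leq1,\qquad|HF|\leq\lambda|F|\quad\text{almost everywhere}.
\end{align}
Let $\Phi(\lambda)$ be the supremum of $\|F\|_\infty$ over all such $F$. It is a non--decreasing function of $\lambda$. The next lemma does not use hyperbolicity.

\begin{lemma}\label{lem:reduce}
We have $M(t)^{1/2}\leq4\sum_{n\geq1}e^{-n/2}\Phi(2n/t)$. Moreover (\ref{eqn:F}) implies that $|F|\in W^{1,2}(\Omega)$ and
\begin{align}\label{eqn:kato}
Q(|F|,f)\leq\lambda\int_\Omega|F|f\qquad\text{for }0\leq f\in W^{1,2}(\Omega).
\end{align}
\end{lemma}

\Proof If $f$ is in the spectral subspace of $H$ for $[0,\mu]$, then $F_n=(2\mu)^{-n}H^nf$ satisfies $|HF|\leq2\mu|F|$ and $\|F\|_2\leq2\|f\|_2$. Hence $\|f\|_\infty\leq2\Phi(2\mu)\|f\|_2$. Now use $M(t)^{1/2}=\|e^{-Ht/2}\|_{L^2\to L^\infty}$ and divide the spectrum into the intervals $[(n-1)/t,n/t)$.

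Next, (\ref{eqn:F}) gives $\sum Q(F_n)\leq\lambda$. Let $G=(\ep^2+|F|^2)^{1/2}$ and let $f\geq0$ be bounded. By the Schwarz inequality $Q(G,f)\leq\sum Q(F_n,F_nf/G)\leq\int|HF|f$. Let $\ep\to0$, and pass to general $f$ by truncation. \done

The following estimate is the central step. Its exponential form is suggested by the bounds of Frazier, Nazarov and Verbitsky \cite{FNV} for Neumann series of quasi--metric kernels.

\begin{theorem}\label{thm:projection}
If $\Theta(v)<\infty$ then $T(o)<\infty$, and for all $\lambda>0$
\[
\Phi(\lambda)^2\leq Ce^{C\lambda\Theta(v)}\left(\lambda^{N/2}+d(o)^{-N}+\lambda T(o)/v\right).
\]
\end{theorem}

\Proof Outside a compact set $A^*\leq v$ and hence $T\leq\Theta(v)$. So $T(o)<\infty$. Put
\[
\kappa=c_0/\lambda,\qquad v'=ve^{-\Theta(v)/\kappa},\qquad\Xi=d(o)^{-N/2}+(\lambda T(o)/v')^{1/2},
\]
where $c_0\leq1$ will be chosen at the end. Wherever $A^*\leq v'$ we have $T\leq\Theta(v)$ and $R\leq\kappa$. Let $F$ satisfy (\ref{eqn:F}) and fix $y\in\Omega$. We shall prove that
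\begin{align}\label{eqn:goal}
|\bar F(y)|+\rho(y)^{1/2}\|\nabla F\|_{B_y}\leq Ce^{C\lambda\Theta(v)}\,\Xi.
\end{align}
This suffices. Indeed it bounds the mean of $|F|^2$ over $B_y$, by the Poincar\'e inequality for a ball. The theorem then follows from the interior estimate for (\ref{eqn:kato}) on the ball of centre $y$ and radius $\min\{d(y)/10,\lambda^{-1/2}\}$.

\medskip
{\em The part of the geodesic with large shadows.} Let $\tau$ be the infimum of those $t$ for which $A(y_t)\leq v'$, or $\tau=k(y)$ if there are none. Then $\int_0^\tau\rho(y_t)\id t\leq T(o)/v'$. Also $\rho(o)\leq CT(o)/|\Omega|$, because $A=|\Omega|$ on $\cB(o,1)$. Since $\|\nabla F\|_2^2\leq C\lambda$, (\ref{eqn:chain}) gives
\begin{align}\label{eqn:start}
|\bar F(y_t)|+\rho(y_t)^{1/2}\|\nabla F\|_2\leq C_l\,\Xi\qquad\text{for }t\leq\min\{\tau+l,k(y)\}.
\end{align}
Let $L\geq100\delta$ be a constant to be chosen, and put $t_j=\tau+31\delta+jL$. If $k(y)<t_1$ then (\ref{eqn:goal}) follows from (\ref{eqn:start}). Otherwise let $J$ be the largest integer with $t_{J+1}\leq k(y)$.

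\medskip
{\em Replacement by solutions.} For $0\leq j\leq J$ put $x_j=y_{t_j}$, $U_j=S(x_j)$ and $\rho_j=\rho(x_j)$. If $z\in S_{18\delta}(x_j)$ then $S^*(z)\subset S(y_{t_j-30\delta})$, so $A^*(z)\leq v'$. Hence Theorem \ref{thm:poincare} applies at $x_j$. Functions $f\in\cD(U_j)$ vanish on $B_z$ for $z=y_{t_j-4\delta}$, so that theorem and (\ref{eqn:chain}) give
\begin{align}\label{eqn:FK}
|\bar f(x_j)|^2\leq C\rho_jQ(f),\qquad\|f\|_2^2\leq C\kappa Q(f).
\end{align}
Thus $\cD(U_j)$ is a Hilbert space under $Q$. Let $h_j$ be the replacement of $F$ in $U_j$, that is, the solution in $U_j$ such that the components of $F-h_j$ lie in $\cD(U_j)$. We follow the quantities
\begin{align*}
m_j&=|h_j(y)|,&e_j&=\rho_j^{1/2}\|\nabla F\|_{S_{4\delta}(x_j)},\\
b_j&=\lambda\rho_j|U_j|\leq Cc_0,&p_j&=(\lambda\rho_j)^{1/2}\|F\|_{U_j}.
\end{align*}
From $Q(F-h_j)=Q(F,F-h_j)=\langle HF,F-h_j\rangle$ and (\ref{eqn:FK}) we get
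\begin{align}\label{eqn:diff}
\rho_j^{1/2}\|\nabla(F-h_j)\|_2\leq C\min\{e_j,p_j\}.
\end{align}
Let ${\rm osc}$ denote the $\ell^2$ norm of the oscillations of the components. Lemma \ref{lem:sup} at $y_{t_j+11\delta}$, applied to each component and its negative, shows that ${\rm osc}\,h_j\leq Ce_j$ on $S(y_{t_j+11\delta})$. Together with (\ref{eqn:chain}), (\ref{eqn:FK}) and (\ref{eqn:diff}) this gives
\begin{align}\label{eqn:mean}
|h_j(y)-\bar F(x_j)|\leq Ce_j,
\end{align}
and Theorem \ref{thm:poincare} then yields
\begin{align}\label{eqn:p}
p_j\leq b_j^{1/2}m_j+Cc_0^{1/2}e_j.
\end{align}

\medskip
{\em Decay of the energy.} Let $j<J$. Since $S^*(y_{t+12\delta})\subset S(y_t)$, Lemma \ref{lem:weak} shows that the oscillation of a solution falls by a factor $1-c$ on passing from $S(y_t)$ to $S(y_{t+12\delta})$. So ${\rm osc}\,h_j\leq Ce^{-cL}e_j$ on $S_{5\delta}(x_{j+1})$. Caccioppoli's inequality, with the cutoff function for $S_{4\delta}(x_{j+1})$, gives
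\[
\rho_{j+1}^{1/2}\|\nabla h_j\|_{S_{4\delta}(x_{j+1})}\leq Ce^{-cL}e_j.
\]
We fix $L$ so that the right side is at most $e_j/4$. This choice does not depend on $c_0$. By (\ref{eqn:diff}),
\begin{align}\label{eqn:e}
e_{j+1}\leq e_j/4+Cp_j.
\end{align}

\medskip
{\em Change in the value at $y$.} Let $u\in\cD(U_j)$ satisfy $Q(u,f)=\int|HF|f$ for all $f\in\cD(U_j)$, and let $q$ be its replacement in $U_{j+1}$. The maximum principle gives $0\leq q\leq u$. Applied to inner products with unit vectors of $\ell^2$, it also gives $|F-h_j|\leq u$. The replacement of $F-h_j$ in $U_{j+1}$ is $h_{j+1}-h_j$, so $|h_{j+1}-h_j|\leq q$.

Let $z=y_{t_{j+1}+18\delta}$ and $\mu=\inf_{B_z}q$. By Lemma \ref{lem:harnack} and the interior Harnack inequality, $q(y)\leq C\mu$. The function $\min\{u,\mu\}$ lies in $\cD(U_j)$ and equals $\mu$ on $B_z$. So by (\ref{eqn:chain})
\[
\mu^2\leq C\rho_jQ(\min\{u,\mu\})\leq C\rho_j\mu\int_{U_j}|HF|\leq C\mu b_j^{1/2}p_j.
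\]
Therefore
\begin{align}\label{eqn:m}
m_{j+1}\leq m_j+Cb_j^{1/2}p_j.
\end{align}

\medskip
{\em Iteration.} Substitute (\ref{eqn:p}) into (\ref{eqn:e}) and (\ref{eqn:m}), and fix $c_0$ so small that $b_j\leq1$ and
\[
e_{j+1}\leq\tfrac12e_j+Cb_j^{1/2}m_j,\qquad m_{j+1}\leq(1+Cb_j)m_j+\tfrac14b_j^{1/2}e_j.
\]
By the Schwarz inequality
\[
e_{j+1}^2\leq\tfrac12e_j^2+Cb_jm_j^2,\qquad m_{j+1}^2\leq(1+b_j)\big((1+Cb_j)^2m_j^2+\tfrac1{16}e_j^2\big),
\]
and hence
\[
m_{j+1}^2+e_{j+1}^2\leq(1+Cb_j)(m_j^2+e_j^2).
\]
Since $A(y_t)$ decreases, $\sum b_j\leq C\lambda T(y_{t_0-1})\leq C\lambda\Theta(v)$. Also $m_0+e_0\leq C\Xi$ by (\ref{eqn:start}) and (\ref{eqn:mean}). Finally $k(x_J,y)<2L$, so by (\ref{eqn:chain}) and (\ref{eqn:mean}) the left side of (\ref{eqn:goal}) is at most $C(m_J+e_J)$. This proves (\ref{eqn:goal}). \done

If $t\geq C\Theta(v)$ with $C$ large, Theorem \ref{thm:projection} gives
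\[
\Phi(2n/t)\leq Cn^{N/4}e^{n/4}\big(t^{-N/2}+d(o)^{-N}+T(o)/(tv)\big)^{1/2}.
\]
Part 2 of Theorem \ref{thm:bounds} now follows from Lemma \ref{lem:reduce}.

\subsection{The Lower Bound}

Part 1 of Theorem \ref{thm:bounds} is a restatement of the next lemma.

\begin{lemma}
If $M(t)\leq1/(4v)$ and $A^*(x)\leq v$, then $R(x)\log(2v/A(x))\leq Ct$ and $T(x)\leq Ct$.
\end{lemma}

\Proof Put $U=S^*(x)$. For bounded $f\in\cD(U)$ the spectral theorem gives
\[
\|f\|_2^2\leq\langle e^{-Ht}f,f\rangle+tQ(f)\leq\tfrac14\|f\|_2^2+tQ(f).
\]
So $\|f\|_2^2\leq2tQ(f)$ on all of $\cD(U)$. Let $l=\log(2v/A(x))$ and $\lambda=l/(2t)$. The spectral projection for $[0,\lambda]$ has norm at most $(e^{\lambda t}M(t))^{1/2}$ from $L^2$ to $L^\infty$. Splitting $f$ by this projection gives
\[
\|f\|_{S(x)}^2\leq2A(x)e^{\lambda t}M(t)\|f\|_2^2+2Q(f)/\lambda\leq C(e^{-l/2}+l^{-1})\,tQ(f).
\]
Lemma \ref{lem:Rlower} now gives $R(x)\leq Ct/l$.

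Whenever $S^*(z)\subset U$, define $u^z$ and $g$ in $\cD(S^*(z))$ by
\[
Q(u^z,f)=\int_\Omega f,\qquad Q(g,f)=\bar f(z)\qquad\text{for all }f\in\cD(S^*(z)).
\]
Both are non--negative supersolutions. If $\chi$ is the cutoff function for $S(z)$ then $Q(g,\chi)=1$, so $\bar g(z)=Q(g)\geq c\rho(z)$. By Lemma \ref{lem:weak}, $\overline{u^z}(z)=\int g\geq c\rho(z)A(z)$. A second use of that lemma gives $u^z\geq c\rho(z)A(z)$ on $S(z)$.

Let $\gamma$ be a geodesic as in the definition of $T(x)$, and mark along it the points $x=z_0,z_1,\dots,z_m$ at spacing $12\delta$. Since $S^*(z_{i+1})\subset S(z_i)$, the maximum principle gives $u^{z_i}\geq u^{z_{i+1}}+c\rho(z_i)A(z_i)$ on $S(z_i)$. Hence
\[
\|u^x\|_\infty\geq c\sum_{i=0}^m\rho(z_i)A(z_i)\geq c\int_\gamma A\,d^{1-N}\id s.
\]
On the other hand $\psi=2\int_0^te^{-Hs}1_U\,\id s$ satisfies $0\leq\psi\leq2t$, and $H\psi=2(1_U-e^{-Ht}1_U)\geq1$ on $U$. So $u^x\leq\psi\leq2t$. \done

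\subsection{The Proof of the Criterion}

We now prove Theorem \ref{thm:main}. The quantities $A^*(x)$ and $d(x)$ tend to zero together, and for fixed $v$ the ratio of $\log(2v/A(x))$ to $\log(1/A(x))$ then tends to $1$. So $\Theta(v)$ decreases to $\Theta_0$ as $v\to0$. Theorem \ref{thm:bounds} gives $c\Theta_0\leq t_*\leq C\Theta_0$, and hence the equivalence of conditions 1 and 2. These imply condition 3, since every ultracontractive symmetric Markov semigroup satisfies (\ref{eqn:ls}) for all $\ep>0$ \cite[Theorem 2.2.3]{HKST}.

Assume condition 3. Define $\psi=-\log(2A(x))$ on $S(x)$ and $\psi=-\log(2A^*(x))$ on $S^*(x)\setminus S(x)$, so that $\int_{S^*(x)}e^\psi\leq1$. For bounded $0\leq f\in\cD(S^*(x))$ with $\|f\|_2=1$, Jensen's inequality and (\ref{eqn:ls}) give
\[
\int f^2\psi\leq\int f^2\log f^2\leq2\ep Q(f)+2\eta(\ep).
\]
If $d(x)$ is small then $\psi-2\eta(\ep)\geq\frac12\log(1/A(x))1_{S(x)}$ on $S^*(x)$. Thus
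\[
\log(1/A(x))\|f\|_{S(x)}^2\leq4\ep Q(f),
\]
and this extends to all $f\in\cD(S^*(x))$ by truncation and scaling. Lemma \ref{lem:Rlower} gives $R(x)\log(1/A(x))\leq C\ep$, and condition 2 follows. \done

\section{Regions with Continuous Boundary}\label{sect:cont}

A bounded region has {\em continuous boundary} if near each boundary point it is, after a rotation, the set below the graph of a continuous function. In \cite{M} this function has a logarithmic modulus of continuity, and ultracontractivity is deduced from a power bound on $\eta(\ep)$. In the plane no bound on $\eta(\ep)$ is needed.

\begin{theorem}
Let $\Omega$ be a bounded region with continuous boundary. Suppose that $N=2$, or more generally that $\Omega$ is Gromov hyperbolic. Then the following are equivalent.
\begin{enumerate}
\item $e^{-Ht}$ is ultracontractive.
\item $R(x)\log(1/A(x))\to0$ as $d(x)\to0$.
\item For every $\ep>0$ the inequality (\ref{eqn:ls}) holds with some $\eta(\ep)<\infty$.
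\end{enumerate}
\end{theorem}

\Proof A planar region of this kind is finitely connected, and so is Gromov hyperbolic. By Theorem \ref{thm:main} we need only show that $T(x)\to0$.

Outside a compact set, $\Omega$ is covered by finitely many subsets which in suitable coordinates have the form $\{(y',y_N):y'\in\overline B,\ 0\leq y_N<g(y')\}$, with $B$ a ball and $g$ positive and continuous. A point $y$ of such a set is joined to $o$ by a curve of bounded length, made of a vertical segment and a path in a fixed compact set $E\subset\Omega$. By (GH) the geodesics from $o$ have bounded Euclidean length.

If $y\in S(z)$ then this curve meets $B(z,Cd(z))$, by Lemma \ref{lem:shadow} and (GH). For small $d(z)$ that ball misses $E$, so $|y'-z'|\leq Cd(z)$. Moreover $S(z)$ leaves every compact set as $d(z)\to0$, so $g(y')-y_N\to0$ uniformly on it. Thus $A(z)=o(d(z)^{N-1})$, and integration along geodesics gives $T(x)\to0$. \done

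\section{A Spiral Example}\label{sect:spiral}

On a Gromov hyperbolic region ultracontractivity is independent of the coefficients. We now drop hyperbolicity and show that this fails, even for coefficients which are smooth and close to the identity. The result is in the spirit of Hermon's example for graphs \cite{H}, and the shape recalls Simon's jelly roll \cite{S}.

\subsection{The Region}

We use cylindrical coordinates $(r,\varphi,z)$ in $\mathbb{R}^3$. For $\varphi>10$ put
\[
\omega(\varphi)=\varphi^2\log\varphi,\qquad r_-(\varphi)=1+e^{-\varphi},\qquad r_+(\varphi)=r_-(\varphi)+e^{-\omega(\varphi)}.
\]
The planar region $D=\{re^{i\varphi}:\varphi>10,\ r_-(\varphi)<r<r_+(\varphi)\}$ is a simply connected spiral, on which $\varphi$ is single valued. Let
\[
G_0=\{r<2,\ -1<z<0\},\qquad\Omega=G_0\cup(D\times[0,1)).
\]
Thus $\Omega$ is a thin spiral wall standing on a solid cylinder. The twist
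\[
\Psi_\theta(r,\varphi,z)=(r,\varphi-\theta z,z)
\]
is a real analytic, volume preserving diffeomorphism of $\mathbb{R}^3$. The Neumann Laplacian of $\Psi_\theta(\Omega)$ is carried to the operator on $\Omega$ with form
\[
Q_\theta(f)=\int_\Omega\big(f_r^2+r^{-2}f_\varphi^2+(f_z+\theta f_\varphi)^2\big),
\]
and $(1-2\theta)^2Q_0\leq Q_\theta\leq(1+2\theta)^2Q_0$ for $0<\theta<\frac12$.

\begin{theorem}\label{thm:spiral}
The Neumann heat kernel of $\Omega$ is unbounded for every $t>0$. For every $0<\theta<\frac12$ the Neumann semigroup of $\Psi_\theta(\Omega)$ is ultracontractive.
\end{theorem}

Products with cubes give the same conclusion in every dimension $N\geq3$. The idea is that the thinning of the wall causes a strong drift along the spiral, which is nevertheless too weak to bring a particle from the far end in finite time. The twist turns part of this drift towards the floor.

\subsection{Failure of Ultracontractivity without the Twist}

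We first apply our criterion to $D$. Let $x$ lie on a geodesic $[o,y]$ of $D$, with angle $\varphi$ which is large and less than $\varphi(y)-1$. Then $d(x)\leq e^{-\omega(\varphi)}$. The part of $D$ with angle greater than $\varphi+1/\omega'(\varphi)$ is connected, contains $y$, and misses $B(x,Cd(x))$. The cutoff function for $S_\delta(x)$ therefore equals $1$ on this set, which must lie in $S(x)$. Hence $A(x)\geq ce^{-\omega(\varphi)}/\omega'(\varphi)$, and
\[
T(o)\geq c\int^\infty\frac{\id\varphi}{\omega'(\varphi)}=\infty.
\]
By Theorem \ref{thm:bounds} we have $\Theta\equiv\infty$, and the heat kernel of $D$ is unbounded at all times.

Now restrict $Q_0$ to the functions which vanish on $G_0$. These form an order ideal, so the resulting semigroup is dominated by the Neumann semigroup of $\Omega$ \cite[Section 2.3]{O}. It acts on $g(r,\varphi)\sin(\pi z/2)$ as $e^{-\pi^2t/4}$ times the Neumann semigroup of $D$ acting on $g$. This proves the first statement of Theorem \ref{thm:spiral}.

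\subsection{Ultracontractivity with the Twist}

Fix $\theta$, on which constants may now depend, and let $a$ be the coefficient matrix of $Q=Q_\theta$. On $D$ put $s=r-r_-(\varphi)$ and
\[
\alpha(r)=r^{-2}+\theta^2,\qquad p=\frac{\theta r_-'}{1+\alpha(r_-)(r_-')^2},\qquad\xi=ps-\frac\theta4\,\omega's^2.
\]
The function $\xi$ has bounded gradient and is much smaller than the distance between successive turns. So it extends to a bounded Lipschitz function on the plane. Let $\zeta=z+\xi$. In the wall the vector field $X=a\nabla\zeta$ is
\[
X=\xi_r\,\partial_r+(\theta+\alpha\xi_\varphi)\,\partial_\varphi+(1+\theta\xi_\varphi)\,\partial_z.
\]
Here $\xi_r=p-\theta\omega's/2$ and $\xi_\varphi=-r_-'\xi_r+O(s)$. By the choice of $p$ we have, as $\varphi\to\infty$,
\[
X^r-r_-'X^\varphi=-(\theta/2+o(1))\,\omega's,\qquad{\rm div}X=-(\theta/2+o(1))\,\omega'.
\]
So $X$ is tangent to the side $r=r_-$. On the side $r=r_+$ we have
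\[
X^r-r_+'X^\varphi=(\theta/2+o(1))\,\omega'e^{-\omega},
\]
and on the top $X^z=1+o(1)$. Thus for large $\varphi$ the outward flux of $X$ is non--negative on both sides and on the top.

For large $\lambda$ let $\psi=e^{\sqrt\lambda\,\zeta}$ and $\varphi_\lambda=\lambda^{1/2}(\log\lambda)^{-3/4}$. Then
\[
\omega'(\varphi_\lambda)/\sqrt\lambda\to\infty,\qquad\omega(\varphi_\lambda+1)=o(\lambda).
\]
The first relation shows that $-{\rm div}(a\nabla\psi)\geq\lambda\psi$ in the part $P$ of the wall where $\varphi>\varphi_\lambda$. Let $G$ be the union of $G_0$ and the part of the wall where $\varphi<\varphi_\lambda+1$.

We write $E$ for any positive quantity bounded by $e^{o(\lambda)}$. The functions $\psi$, $1/\psi$ and $|\nabla\psi|$ are at most $E$. The set $G$ consists of $G_0$ and $O(\lambda)$ images of a cube under maps with bi--Lipschitz constant $E$. So the embedding $W^{1,2}(G)\subset L^6(G)$ has norm at most $E$, as does the trace from $W^{1,1}(G)$ to $L^1(\Omega\cap\partial P)$. Integration by parts in $P$ gives
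\begin{align}\label{eqn:super}
Q(\psi,f)\geq\lambda\int_\Omega\psi f-E\|f\|_{W^{1,1}(G)}\qquad\text{for }0\leq f\in W^{1,1}(\Omega).
\end{align}
There is no contribution from $\varphi=\infty$ when $f$ is bounded, and the general case follows by truncation.

Let $F$ satisfy (\ref{eqn:F}), and put $q=|F|/\psi$ and $q_l=(q-l)_+$ for $l\geq0$. Take $f=\psi q_l$ in (\ref{eqn:kato}) and $f=|F|q_l$ in (\ref{eqn:super}), and subtract. This gives
\[
\int_\Omega\psi^2a\nabla q_l\cdot\nabla q_l\leq E\int_{G\cap\{q>l\}}\big(q^2+q|\nabla q_l|\big),
\]
and hence
\begin{align}\label{eqn:dg}
\int_\Omega|\nabla q_l|^2\leq E\int_{G\cap\{q>l\}}q^2.
\end{align}
Let $l_n=l(1-2^{-n})$ and $Y_n=\int_Gq_{l_n}^2$. On $G\cap\{q>l_{n+1}\}$ we have $q\leq2^{n+1}q_{l_n}$, and this set has volume at most $4^{n+1}Y_n/l^2$. So (\ref{eqn:dg}) and the inequalities of Sobolev and H\"older give
\[
Y_{n+1}\leq E\,16^nl^{-4/3}Y_n^{5/3},\qquad Y_0\leq E.
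\]
It follows that $Y_n\to0$ for some $l\leq e^{o(\lambda)}$ independent of $F$, so that $q\leq l$ on $G$. By (\ref{eqn:dg}) the function $q_l$ is then constant, and so $q\leq l$ on all of $\Omega$.

We have shown that $\Phi(\lambda)\leq e^{o(\lambda)}$. Lemma \ref{lem:reduce} gives $M(t)<\infty$ for every $t>0$, which completes the proof of Theorem \ref{thm:spiral}. \done

\begin{thebibliography}{99}
\bibitem{ARS} N. Arcozzi, R. Rochberg and E. Sawyer, Carleson measures for analytic Besov spaces, {\em Rev. Mat. Iberoamericana} 18 (2002), 443--510.
\bibitem{BB} Z. M. Balogh and S. M. Buckley, Geometric characterizations of Gromov hyperbolicity, {\em Invent. Math.} 153 (2003), 261--301.
\bibitem{BCS} A. Bendikov, T. Coulhon and L. Saloff-Coste, Ultracontractivity and embedding into $L^\infty$, {\em Math. Ann.} 337 (2007), 817--853.
\bibitem{Bo} B. Bojarski, Remarks on Sobolev imbedding inequalities, in {\em Complex Analysis, Joensuu 1987}, Lecture Notes in Math. 1351, Springer, 1988, 52--68.
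\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, Uniformizing Gromov hyperbolic spaces, {\em Ast\'erisque} 270 (2001).
\bibitem{BCM} K. Burdzy, Z.-Q. Chen and D. E. Marshall, Traps for reflected Brownian motion, {\em Math. Z.} 252 (2006), 103--132.
\bibitem{BD} V. I. Burenkov and E. B. Davies, Spectral stability of the Neumann Laplacian, {\em J. Differential Equations} 186 (2002), 485--508.
\bibitem{CM} A. Cianchi and V. G. Maz'ya, Bounds for eigenfunctions of the Laplacian on noncompact Riemannian manifolds, {\em Amer. J. Math.} 135 (2013), 579--635.
\bibitem{C} T. Coulhon, Ultracontractivity and Nash type inequalities, {\em J. Funct. Anal.} 141 (1996), 510--539.
\bibitem{HKST} E. B. Davies, {\em Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{DS} E. B. Davies and B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, {\em J. Funct. Anal.} 59 (1984), 335--395.
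\bibitem{EB} S. Eriksson-Bique, On the resistance conjecture, arXiv:2602.05477.
\bibitem{EH} W. D. Evans and D. J. Harris, Sobolev embeddings for generalized ridged domains, {\em Proc. London Math. Soc.} 54 (1987), 141--175.
\bibitem{FNV} M. Frazier, F. Nazarov and I. E. Verbitsky, Global estimates for kernels of Neumann series and Green's functions, {\em J. London Math. Soc.} 90 (2014), 903--918.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{H} J. Hermon, On sensitivity of uniform mixing times, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018), 234--248.
\bibitem{HP} J. Hermon and Y. Peres, A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal inequalities, {\em Probab. Theory Related Fields} 170 (2018), 769--800.
\bibitem{KKR} O. Kavian, G. Kerkyacharian and B. Roynette, Quelques remarques sur l'ultracontractivit\'e, {\em J. Funct. Anal.} 111 (1993), 155--196.
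\bibitem{KRZ} P. Koskela, T. Rajala and Y. R.-Y. Zhang, A density problem for Sobolev spaces on Gromov hyperbolic domains, {\em Nonlinear Anal.} 154 (2017), 189--209.
\bibitem{M} C. Mason, Log--Sobolev inequalities and regions with exterior exponential cusps, arXiv:math/0107088.
\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, {\em Internat. Math. Res. Notices} 1998, 463--487.
\bibitem{O} E. M. Ouhabaz, {\em Analysis of Heat Equations on Domains}, Princeton University Press, 2005.
\bibitem{S} B. Simon, The Neumann Laplacian of a jelly roll, {\em Proc. Amer. Math. Soc.} 114 (1992), 783--785.
\bibitem{V} J. V\"ais\"al\"a, Gromov hyperbolic spaces, {\em Expo. Math.} 23 (2005), 187--231.
\end{thebibliography}
\end{document}
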